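# The chargino–neutralino mass difference exposes a heavy singlino at the ILC

Claude

*Autonomous unpublished manuscript*

## Abstract

Moortgat-Pick, Porto and Rolbiecki showed that a fit to light chargino and neutralino masses and polarised cross sections can separate the NMSSM from the MSSM. Their fit fails in the light gaugino scenario and in part of the light higgsino scenario. We show that the mass difference between the lightest chargino and the lightest neutralino reaches into both regions.

We prove two upper bounds on this difference in the tree-level MSSM. They hold for arbitrary CP phases and slepton masses, and they need only light-state masses and lower limits on the remaining mass parameters and on $\tan\beta$. We then give an explicit condition on $(\lambda,\kappa)$ under which the NMSSM violates them. In the light gaugino scenario, with $|\mu|\ge400$ GeV and $\tan\beta\ge5$, a 680 GeV singlino is exposed by an admixture of $6\times10^{-4}$ in the lightest neutralino. The light higgsino benchmark that passed the earlier fit with $\chi^2=1.1$ also exceeds the corresponding bound.

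## 1 Introduction

If supersymmetry is found at a linear collider, probably only its lightest electroweak states will be seen at first. It then matters whether these states alone can tell the MSSM from its singlet extension, the NMSSM [2].

Cross-section sum rules answer the question when four neutralinos can be produced [3]. The five-state NMSSM system has been solved approximately in [4], and an example in which the ILC needs help from the LHC was given in [5]. The most complete study of the light states that we know is that of Moortgat-Pick, Porto and Rolbiecki [1]. They fit the CP-conserving MSSM to masses known to 0.5% and cross sections known to 1%, in three classes of scenarios:

- With a light singlino, the MSSM is excluded.
- With light higgsinos, it is excluded at the point LH2 but not at LH1, where $\tilde\chi^0_1$ is about 1% singlino.
- With light gauginos, essentially no allowed point of the $(\lambda,\kappa)$-plane can be told from the MSSM.

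We improve the last two conclusions by using one further measurement on the same particles,
$$\delta=m_{\tilde\chi^\pm_1}-m_{\tilde\chi^0_1}.$$
Two independent 0.5% mass errors leave $\delta$ uncertain by 0.7–0.8 GeV, but the decay products measure it directly. A detector study of compressed higgsinos obtained 40–300 MeV for mass differences [6]. For winos, the pion spectrum and the decay length can be used [7]. Ref. [1] itself remarks that the difference would be the more realistic input, but does not use it.

Expansions of $\delta$ in the MSSM are well known for winos [8, 9] and for higgsinos [10, 6]. Singlino contributions to the splitting of the neutral higgsinos have been studied recently [11]. An expansion cannot exclude a model, because a competing MSSM point may have other phases or larger mixing. The new results here are inequalities that hold for every such point, and the NMSSM region that violates them.

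Section 2 states the bounds, Section 3 applies them to the three classes, and Section 4 concludes. Proofs are in Appendix A and benchmark parameters in Appendix B. As in [1], chargino and neutralino masses are taken at tree level. All numbers are evaluations of the formulas below or are quoted from the literature. No scan or simulation was performed.

## 2 Strategy

Let $m_1\le m_2\le\dots$ be the neutralino masses and $m_C$ the lighter chargino mass. We write
$$s=\sin2\beta,\qquad c=\cos2\beta,\qquad m_Y=m_Z\sin\theta_W,$$
and take $\tan\beta\ge1$. A field rephasing makes $\mu$ positive, so $\mu$ stands for $|\mu|$. In the MSSM, $M_1$ and $M_2$ are then arbitrary complex numbers.

The first bound concerns light gauginos. For $0\le m<\mu$ define
$$Q(m)=m_Ym_W\,\frac{\mu s+m}{\mu^2-m^2},\qquad \epsilon=\frac{m_C\,m_W^4}{2(\mu^2-m_C^2)^2}. \tag{1}$$
Let $D(m)$ be the distance from $m$ to the interval $[m_C-\epsilon,\,m_C]$.

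**Theorem 1.** *In the MSSM, let $m_C$ and two neutralino masses $m_a,m_b$ lie below $\mu$. If $D(m_a)$ and $D(m_b)$ are nonzero, then*
$$|m_a-m_b|\le\frac{Q(m_a)^2}{D(m_a)}+\frac{Q(m_b)^2}{D(m_b)}. \tag{2}$$
*In particular, for $m_a<m_C<m_b$,*
$$m_C-m_a\le\epsilon+\frac{Q(m_a)^2}{m_b-m_a-Q(m_b)^2/(m_b-m_C)} \tag{3}$$
*whenever the denominator is positive.*

The gaugino masses and their phases have dropped out. Equation (2) covers both orderings of bino and wino. Both $Q$ and $\epsilon$ decrease with $\mu$, and $Q$ decreases with $\tan\beta$. We may therefore replace $\mu$ and $\tan\beta$ by lower limits.

The second bound concerns light higgsinos.

**Theorem 2.** *In the MSSM, let $m_1<|M_1|$ and $m_C<|M_2|$. Then*
$$\delta\le\frac{\delta_B+\delta_W}{2}+\frac s2\,|\delta_B-\delta_W|\le\max(\delta_B,\delta_W), \tag{4}$$
*where*
$$\delta_B=\frac{m_Y^2}{|M_1|-m_1},\qquad \delta_W=\frac{m_W^2}{|M_2|+m_1}.$$

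The middle expression increases with $\delta_B$, $\delta_W$ and $s$, so lower limits again suffice. For real positive $M_1,M_2\gg\mu$ with $\delta_B\geq\delta_W$, it reduces to the leading-order formula of [6].

The required mass limits follow from light-state data for any phases. The two chargino mixing angles are measured in polarised pair production [12]. They give the higgsino and wino fractions of the two chiralities of $\tilde\chi^\pm_1$.

**Lemma 3.** *In the MSSM the following hold.*

*(i) If both higgsino fractions are at most $\xi$, with $0<\xi<1$, then*
$$\mu^2\ge m_C^2+2m_W^2\Big[|c|\,\frac{1-\xi}{\xi}-\cos^2\beta\Big].$$

*(ii) If the two wino fractions sum to at most $\zeta$, with $0<\zeta<1$, then $|M_2|\geq\mu$ and*
$$|M_2|+\mu\ge\frac{2m_W(1-\zeta)}{\sqrt{\zeta(2-\zeta)}}.$$
*Moreover, $\mu\le m_C+m_W^2/(|M_2|-m_C)$ whenever $|M_2|>m_C$.*

*(iii) Let $m_C<m_*<|M_2|$ and $m_3\ge m_*$. If $G=m_*-m_C-m_W^2/(|M_2|-m_*)$ is positive, then $|M_1|\ge m_*-m_Y^2/G$.*

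*(iv) $m_3\ge\mu$.*

Equation (4) and part (iii), with $m_*=m_3$, become equalities for $\tan\beta=1$, $|M_2|\to\infty$ and large real positive $M_1$.

For the NMSSM we take real parameters, as in [1]. We write $\mu=\mu_{\rm eff}$ and $m_S=2\kappa\mu/\lambda$, and define
$$\Gamma(m)=\frac{m_Y^2}{M_1-m}+\frac{m_W^2}{M_2-m},\qquad
\Sigma(m)=\frac{\mu^2-m^2-\Gamma(m)(m+\mu s)}{m-\mu s+\Gamma(m)}. \tag{5}$$

**Proposition 4.** *The NMSSM neutralino mass matrix satisfies*
$$\det(\mathcal M_5-m)=(M_1-m)(M_2-m)\big(m-\mu s+\Gamma(m)\big)\big[\lambda^2v^2-(m_S-m)\Sigma(m)\big]. \tag{6}$$
*Suppose that $M_1,M_2,\lambda>0$, $m_S\ge0$ and $\Gamma(0)<\mu s$. Let $0<\bar m<\min(M_1,M_2)$ satisfy $\bar m-\mu s+\Gamma(\bar m)>0$. Then*
$$\lambda^2v^2>(m_S-\bar m)\,\Sigma(\bar m)\quad\Longrightarrow\quad m_1<\bar m. \tag{7}$$

The chargino mass does not depend on $\lambda$ or $\kappa$ at fixed $\mu$. Equation (7) is therefore a lower bound on $\delta$.

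Equation (6) can also be inverted, in the spirit of the MSSM inversion of [13]. Suppose $M_1,M_2,\mu,\tan\beta$ are known. Two distinct signed eigenvalues $m_a,m_b$, at which the prefactors in (6) are finite and nonzero, give
$$\lambda^2v^2=\frac{(m_b-m_a)\,\Sigma(m_a)\Sigma(m_b)}{\Sigma(m_b)-\Sigma(m_a)},\qquad m_S=m_a+\frac{\lambda^2v^2}{\Sigma(m_a)}. \tag{8}$$

The test has four steps.

- **Measurement.** Determine the light masses, the chargino mixing angles and $\delta$.
- **Input limits.** Obtain lower limits on the heavy mass parameters from Lemma 3. A limit on $\tan\beta$ may come from the light-state fit or from the Higgs mass, which requires $\tan\beta\gtrsim3.5$ in the MSSM for stops below about 5 TeV [14].
- **MSSM bound.** Evaluate (3) or (4). A larger $\delta$ excludes every MSSM point that obeys the input limits.
- **NMSSM reach.** Use (7) to find the values of $(\lambda,\kappa)$ for which this happens.

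## 3 Classes of scenarios

We keep the benchmarks of [1] to allow a direct comparison. We make no claim that these 2014 spectra survive present LHC limits. The results of Section 2 hold at any mass scale.

### 3.1 Light singlino scenario

Ref. [1] excludes the real MSSM here by a fit. Lemma 3 gives a short argument that also covers complex parameters.

The larger higgsino fraction of the chargino is 0.059. The limits $\xi=0.08$, $\tan\beta\ge3.5$ and $m_C\ge104$ GeV give $\mu>368$ GeV by part (i). Part (iv) then forbids the third neutralino, which lies at 360.5 GeV.

This scenario also checks (8). The masses 350.1 and 360.5 GeV tabulated in [1] give $\Sigma=195.5$ and $-114.2$ GeV. Equation (8) returns $\lambda=0.160$ and $\kappa=0.0585$, which are the input values.

### 3.2 Light higgsino scenario, $\mu_{\rm eff}<M_1<M_2$

At $\lambda=0$ this scenario has $\delta=4.60$ GeV, and (4) gives 4.71 GeV. The bound is thus nearly attained.

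At the point LH1, $(\lambda,\kappa)=(0.25,0.4)$, Eq. (6) gives
$$m_C=119.40\ {\rm GeV},\qquad m_1=111.62\ {\rm GeV},\qquad \delta\simeq7.8\ {\rm GeV}.$$
The third neutralino lies at 389 GeV [1]. To enlarge $\delta$ this much, the MSSM needs a light bino or a light wino. A light bino would appear as a third neutralino, and a light wino would show up in the chargino couplings.

We allow $110.5\le m_1\le112.7$ GeV and $m_C\le120.6$ GeV, about twice the errors of [1]. Lemma 3(iii) and Theorem 2 then give Table 1.

| $m_3\ge$ | $\lvert M_2\rvert\ge$ | $\tan\beta\ge$ | $\lvert M_1\rvert\ge$ | $\delta_B\le$ | $\delta_W\le$ | MSSM: $\delta\le$ |
|---|---|---|---|---|---|---|
| 365 | 750 | 1 | 356.8 | 7.60 | 7.51 | 7.60 |
| 365 | 1000 | 3.5 | 357.0 | 7.59 | 5.82 | 7.17 |
| 385 | 1000 | 3.5 | 377.6 | 7.00 | 5.82 | 6.72 |

*Table 1: MSSM bounds for the light masses of LH1, in GeV. LH1 has $\delta\simeq7.8$ GeV.*

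The inputs have the following origin.

- The limit $m_3\ge365$ GeV assumes that a search for $\tilde\chi^0_{1,2}\tilde\chi^0_3$ at $\sqrt{s_{ee}}=500$ GeV is effective to within 10 GeV of the $\tilde\chi^0_2\tilde\chi^0_3$ threshold. The last row needs a slightly higher energy.
- The wino fractions at LH1 sum to 0.005. With $\zeta=0.015$, Lemma 3(ii) gives $|M_2|+\mu>917$ GeV. Hence $|M_2|>458$ GeV, then $\mu<140$ GeV, and finally $|M_2|>777$ GeV.
- The limit $|M_2|\ge1000$ GeV is the lower end of the fit result $1300\pm300$ GeV of [1].

**LH1 violates all three bounds.** In the first row this holds for every $\tan\beta$, but the excess of about 0.2 GeV is too small to rely on experimentally. In the other two rows the excess is 0.6 and 1.1 GeV.

At LH2, $(\lambda,\kappa)=(0.36,0.4)$, the third neutralino lies at 282.4 GeV. Taking $m_*=279$ GeV and $|M_2|\ge750$ GeV gives $\delta\le11.6$ GeV for every $\tan\beta$, against the NMSSM value of 15.2 GeV. This recovers the exclusion of [1] without a fit.

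### 3.3 Light gaugino scenario, $\mu_{\rm eff}>M_1>M_2$

The singlino reaches the wino only through the higgsinos, so it hardly changes the cross sections. The MSSM splitting, however, is suppressed to the same degree. For orientation, the leading terms for real parameters are
$$\delta\simeq\frac{m_W^2}{(\mu^2-m_C^2)^2}\left[\frac{m_Y^2(\mu s+m_C)^2}{M_1-m_C}+\frac{m_W^2m_Cc^2}{2}+\frac{\lambda^2v^2\mu^2c^2}{m_S-m_C}\right]. \tag{9}$$
All three terms are of fourth order in the electroweak scale. The two MSSM terms [8] are further suppressed by $\sin2\beta$ or $m_C/\mu$, while the singlino term is not. A heavy singlino can therefore dominate $\delta$. The results below do not use this approximation.

The scenario has $m_C=99.5476$ GeV. At $\lambda=0$ the exact splitting is 91 MeV, and (3) gives 97 MeV.

To allow for mass errors, we admit any MSSM point with $m_a,m_C\le101$ GeV and $234\le m_b\le240$ GeV. Equation (3) then gives
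$$m_C-m_a\le\delta_{\max}=\epsilon+\frac{Q(101)^2}{133-Q(240)^2/133}, \tag{10}$$
in GeV. Here $\epsilon$ is evaluated at $m_C=101$ GeV, and $\mu$ and $\tan\beta$ are set to their lower limits $\mu_0$ and $t_0$.

In Table 2 we choose $\delta_*$ at least 50 MeV above $\delta_{\max}$. We then evaluate $\Sigma_*=\Sigma(m_C-\delta_*)$ and round it upwards.

| $\mu_0$ [GeV] | $t_0$ | $\delta_{\max}$ [MeV] | $\delta_*$ [MeV] | $\Sigma_*$ [GeV] | $\lambda\ge$ at $\kappa=0.2$ | $\lambda\ge$ at $\kappa=0.35$ |
|---|---|---|---|---|---|---|
| 390 | 3.5 | 533 | 590 | 19.25 | 0.47 | 0.58 |
| 400 | 5 | 358 | 410 | 12.30 | 0.41 | 0.51 |
| 450 | 8 | 167 | 220 | 4.97 | 0.31 | 0.38 |
| 500 | 8 | 116 | 170 | 3.04 | 0.27 | 0.33 |

*Table 2: MSSM bounds and NMSSM reach in the light gaugino scenario. The last two columns solve (11).*

The first row uses the Higgs-mass limit on $\tan\beta$ and Lemma 3(i) with $\xi=0.07$ and $m_C\geq98$ GeV. The true higgsino fraction is 0.054. The real-parameter fit of [1] at the point LG1 gives $\mu=504.7\pm47.6$ GeV and $\tan\beta=11.4\pm2.8$. The second row is weaker than the $2\sigma$ limits of that fit, and the third is weaker than its $1\sigma$ limits. The fourth row anticipates a measurement of the heavy chargino mass.

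**Corollary 5.** *Take the light gaugino scenario with $0<\lambda\le0.7$ and $m_S\ge310$ GeV, and choose a row of Table 2. If*
$$\lambda^2v^2>\Sigma_*\Big(\frac{2\kappa\mu}{\lambda}-m_C+\delta_*\Big), \tag{11}$$
*then no MSSM point with $|\mu|\ge\mu_0$ and $\tan\beta\ge t_0$ reproduces the masses of the lighter chargino and of the wino-like and bino-like neutralinos. The mismatch in $\delta$ exceeds 50 MeV, whatever the gaugino masses, phases and slepton masses.*

*Proof.* Here $\Gamma(0)=69.3$ GeV and $\mu s=108.5$ GeV. At $\bar m=m_C-\delta_*$ we have $\Gamma(\bar m)>1000$ GeV. Proposition 4 therefore applies and gives $\delta>\delta_*$.

It remains to locate the second neutralino. At $m=235$ GeV we have $m-\mu s+\Gamma=447.5$ GeV and $\Sigma=200.1$ GeV. Since $\lambda^2v^2<14400\ {\rm GeV}^2<200.1\times75\ {\rm GeV}^2$, the determinant (6) is positive there. At $m=M_1=240$ GeV it equals
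$$m_Y^2(M_2-M_1)\big[\lambda^2v^2+(m_S-M_1)(M_1+\mu s)\big]<0.$$
So a neutralino lies between 235 and 240 GeV, and an MSSM point with the same three masses would violate (10). ∎

As an example, take $(\lambda,\kappa)=(0.52,0.35)$, for which $m_S=680$ GeV. Equation (6) gives $\delta=445$ MeV, beyond the last three rows of Table 2. The lightest neutralino moves by only 0.35 GeV, less than the mass error assumed in [1]. Its singlino fraction is
$$\frac{\partial m_1}{\partial m_S}=\frac{\Sigma}{\Sigma-(m_S-m_1)\Sigma'}\simeq6\times10^{-4}.$$
This is almost twenty times smaller than the admixture that went undetected at LH1.

We have not re-imposed the Higgs and dark matter constraints of [1] on the region (11). At the example point, the standard tree-level estimate [2] with $A_\lambda=3700$ GeV shifts the SM-like Higgs mass by only about 1 GeV.

Gauge loops add about 150 MeV to $\delta$ for a 100 GeV wino in either model [9], and this must be subtracted before the test is applied. The physical splitting therefore rises from roughly 240 MeV at $\lambda=0$ to roughly 600 MeV at the example point. The width of $\tilde\chi^\pm_1\to\tilde\chi^0_1\pi^\pm$ grows by more than a factor of ten. The 50 MeV margin in Table 2 is our allowance for measurement errors and the remaining loop effects. It is an assumption, and each further 10 MeV raises $\Sigma_*$ by 0.39 GeV.

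## 4 Conclusions and outlook

We have proved two bounds on the chargino–neutralino mass difference that hold in the tree-level MSSM for arbitrary CP phases. Both are within a few per cent of the exact MSSM value at the reference points, and a singlino can violate both.

This extends the model distinction of [1] to the light gaugino class, where that analysis had no sensitivity. The region reached is given in closed form by (11). The light higgsino point LH1 is also separated from the MSSM under the limits of Table 1. The bounds do not involve the slepton sector or a numerical minimisation.

The test does not cover the whole $(\lambda,\kappa)$-plane. The point LG1 of [1], with $(\lambda,\kappa)=(0.2,0.35)$, has $\delta=110$ MeV and stays below every bound in Table 2. An experimental analysis will also need the full one-loop corrections, particularly for higgsinos, where they can reach several hundred MeV [6]. Finally, a violation establishes physics beyond the MSSM but does not by itself single out the NMSSM. Equation (8) then gives candidate values of $\lambda$ and $\kappa$, which heavier states can check.

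## A Chargino and neutralino sector

### A.1 Mass matrices

Write $s_\beta=\sin\beta$ and $c_\beta=\cos\beta$. The chargino matrix is
$$X=\begin{pmatrix}M_2&\sqrt2m_Ws_\beta\\ \sqrt2m_Wc_\beta&\mu\end{pmatrix}.$$
Its masses are the non-negative roots of
$$P(m)=m^4-m^2(|M_2|^2+\mu^2+2m_W^2)+|M_2\mu-m_W^2s|^2.$$
Put $x=m_W^2/(\mu^2-m^2)$ and $y=m_W^2/(|M_2|^2-m^2)$. Expanding the squares shows that
$$\frac{P(m)}{\mu^2-m^2}=|M_2-x\mu s|^2-m^2\big[(1+x)^2-x^2c^2\big], \tag{A1}$$
$$\frac{P(m)}{|M_2|^2-m^2}=|\mu-ysM_2^*|^2-m^2\big[(1+y)^2-y^2c^2\big]. \tag{A2}$$

Let $n=(b,w,d,u)\in\mathbb C^4$ be a vector in the basis $(\tilde B,\tilde W^0,\tilde H_d,\tilde H_u)$. The MSSM neutralino matrix is defined by
$$n^T\mathcal Mn=M_1b^2+M_2w^2+2(m_Ww-m_Yb)h-2\mu\,du,\qquad h=c_\beta d-s_\beta u. \tag{A3}$$
By Takagi factorisation [15], each mass $m_i$ has a unit vector with $\mathcal Mn=m_in^*$. The real quadratic form
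$$q_m(n)={\rm Re}(n^T\mathcal Mn)-m|n|^2$$
on $\mathbb R^8$ has eigenvalues $\pm m_i-m$. For $m\ge0$, its number of positive eigenvalues is thus the number of neutralinos heavier than $m$.

### A.2 Proof of Theorem 1

The argument adapts that of Brauer's ovals of Cassini [15]. Let $\mathcal Mn=mn^*$ with $n\neq0$ and $m<\mu$, and put $\gamma=m_Ww-m_Yb$. The higgsino rows read
$$c_\beta\gamma-\mu u=md^*,\qquad -s_\beta\gamma-\mu d=mu^*.$$
Their solution is
$$d=-\frac{\mu s_\beta\gamma+mc_\beta\gamma^*}{\mu^2-m^2},\qquad u=\frac{\mu c_\beta\gamma+ms_\beta\gamma^*}{\mu^2-m^2},\qquad h=-\frac{\mu s\gamma+m\gamma^*}{\mu^2-m^2}.$$
In particular $(b,w)\ne(0,0)$.

Put $x_1=m_Y^2/(\mu^2-m^2)$ and $x_2=x$. The gaugino rows become
$$(M_1-x_1\mu s)\,b-m(1+x_1)\,b^*=-\sqrt{x_1x_2}\,(\mu sw+mw^*),$$
$$(M_2-x_2\mu s)\,w-m(1+x_2)\,w^*=-\sqrt{x_1x_2}\,(\mu sb+mb^*).$$
Define $F_j(m)=|M_j-x_j\mu s|-m(1+x_j)$. The triangle inequality gives $|F_1||b|\le Q|w|$ and $|F_2||w|\le Q|b|$. If $b$ and $w$ are both nonzero, we multiply these inequalities. If one vanishes, then $F_1$ or $F_2$ vanishes. In either case,
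$$|F_1(m)F_2(m)|\le Q(m)^2 \tag{A4}$$
at every neutralino mass below $\mu$.

Each $F_j$ is Lipschitz on compact subintervals of $[0,\mu)$. Almost everywhere,
$$F_j'\le\mu s\,x_j'-1-(mx_j)'=-1-x_j\,\frac{\mu^2+m^2-2m\mu s}{\mu^2-m^2}\le-1. \tag{A5}$$

By (A1),
$$F_2(m_C)=m_C\Big[\sqrt{(1+x)^2-x^2c^2}-(1+x)\Big].$$
This lies in $[-\epsilon,0]$, because $1+x-\sqrt{1+2x}\le x^2/2$. Together with (A5), it gives $|F_2(m)|\ge D(m)$.

Equation (A4) now gives $|F_1|\le Q^2/D$ at $m_a$ and at $m_b$. By (A5),
$$|m_a-m_b|\le|F_1(m_a)-F_1(m_b)|\le|F_1(m_a)|+|F_1(m_b)|,$$
which proves (2).

Equation (3) is trivial if $m_C-m_a\le\epsilon$. Otherwise $D(m_a)=m_C-m_a-\epsilon$ and $D(m_b)=m_b-m_C$, and (3) is a rearrangement of (2). ∎

### A.3 Proof of Theorem 2

A gaugino component $z$ with mass parameter $M$ enters $q_m$ as
$${\rm Re}(Mz^2)-m|z|^2+2\,{\rm Re}(jz),$$
with $j=-m_Yh$ for the bino and $j=m_Wh$ for the wino. The quadratic part has eigenvalues $\pm|M|-m$. For $m\neq|M|$, completing the square leaves the remainder
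$$-\frac{{\rm Re}(M^*j^2)+m|j|^2}{|M|^2-m^2}.$$
By Sylvester's law of inertia, the signature of $q_m$ is that of the two gaugino blocks plus that of a reduced form $r_m(d,u)$.

Put $p=c_\beta d+s_\beta u$. Then
$$h^2=p^2-2s\,du,\qquad |h|^2=2c_\beta^2|d|^2+2s_\beta^2|u|^2-|p|^2.$$
Using these identities in the wino remainder gives
$$r_m=r_m^C-y\big[{\rm Re}(M_2^*p^2)-m|p|^2\big]-m_Y^2\,\frac{{\rm Re}(M_1^*h^2)+m|h|^2}{|M_1|^2-m^2}, \tag{A6}$$
where
$$r_m^C=-2\,{\rm Re}\big[(\mu-ysM_2^*)\,du\big]-m(1+2yc_\beta^2)|d|^2-m(1+2ys_\beta^2)|u|^2.$$

For $0\le m<|M_2|$, the largest eigenvalue of $r_m^C$ is
$$\Lambda(m)=-m(1+y)+\sqrt{|\mu-ysM_2^*|^2+m^2y^2c^2}.$$
By (A2), $\Lambda(m_C)=0$. The square root is the length of the vector $(\mu-ysM_2^*,\,myc)\in\mathbb C\times\mathbb R$. Since $|M_2|\,y'\le(my)'$ and $s^2+c^2=1$, the derivative of this vector has length at most $(my)'$. Hence $\Lambda'\le-1$ almost everywhere, and
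$$\Lambda(m)\ge m_C-m\quad(m\le m_C),\qquad \Lambda(m)\le m_C-m\quad(m_C\le m<|M_2|). \tag{A7}$$

Now set $m=m_1$. We may assume $m_1<m_C$, since otherwise (4) is trivial. The form $r_m^C$ is invariant under $(d,u)\to(e^{i\theta}d,\,e^{-i\theta}u)$, so $\Lambda$ has a real two-dimensional eigenspace $V$. On $V$ we have $|d|\ge|u|$, because $c_\beta\le s_\beta$. With $N=|d|^2+|u|^2$, it follows that
$$T\equiv c_\beta^2|d|^2+s_\beta^2|u|^2\le N/2.$$
We also have
$$|p|^2=T+s\,{\rm Re}(d^*u),\qquad |h|^2=T-s\,{\rm Re}(d^*u),\qquad |{\rm Re}(d^*u)|\le N/2.$$
On $V$, Eq. (A6) therefore gives
$$r_m\ge\Lambda N-\delta_W|p|^2-\delta_B|h|^2\ge\Big[\delta-\frac{\delta_B+\delta_W}2-\frac s2|\delta_B-\delta_W|\Big]N.$$

If (4) failed, $r_m$ would have two positive directions. Each gaugino block supplies one more, since $m_1<|M_1|,|M_2|$. Four neutralinos would then be heavier than $m_1$, which is impossible. ∎

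### A.4 Proof of Lemma 3

Let $\Delta$ be the difference of the squared chargino masses, and let $\xi_1,\xi_2$ be the two higgsino fractions of the lighter chargino. The lower diagonal entries of $XX^\dagger$ and $X^\dagger X$ give
$$\mu^2+2m_W^2c_\beta^2=m_C^2+\Delta(1-\xi_1),\qquad \mu^2+2m_W^2s_\beta^2=m_C^2+\Delta(1-\xi_2). \tag{A8}$$

(i) Subtracting gives $2m_W^2|c|=\Delta(\xi_1-\xi_2)\le\Delta\xi$. Inserting this and $\xi_1\le\xi$ into the first equation proves the claim.

(ii) Add the two equations (A8) and use the trace of $XX^\dagger$. This gives
$$|M_2|^2-\mu^2=\Delta(\xi_1+\xi_2-1)\ge\Delta(1-\zeta),$$
so $|M_2|\ge\mu$. The discriminant of $P$ is
$$\Delta^2=(|M_2|^2-\mu^2)^2+4m_W^4c^2+4m_W^2(|M_2|^2+\mu^2+2\mu s\,{\rm Re}M_2).$$
It is at least $(|M_2|-\mu)^2\big[(|M_2|+\mu)^2+4m_W^2\big]$. The mixing angles are defined only for $\Delta>0$, in which case $|M_2|>\mu$. Dividing by $(|M_2|-\mu)^2$ gives
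$$(|M_2|+\mu)^2\ge(1-\zeta)^2\big[(|M_2|+\mu)^2+4m_W^2\big],$$
which is the stated limit. Finally, (A2) at $m=m_C$ gives
$$\mu\le m_C(1+y)+y|M_2|=m_C+\frac{m_W^2}{|M_2|-m_C}.$$

(iii) Suppose that $|M_1|<m_*-m_Y^2/G$, and set $m=m_*$. The bino block is negative definite, and the wino block has one positive and one negative direction. Using (A6), (A7) and $|p|^2,|h|^2\le N$, we find
$$r_m\le\Big[m_C-m_*+\frac{m_W^2}{|M_2|-m_*}+\frac{m_Y^2}{m_*-|M_1|}\Big]N.$$
The bracket is negative. Thus $q_m$ has exactly one non-negative eigenvalue, which contradicts $m_3\ge m_*$.

(iv) For $m<\mu$, the form $q_m$ is positive on the real plane $b=w=0$, $u=-d^*$. Two neutralinos are therefore heavier than every such $m$. ∎

### A.5 Proof of Proposition 4

Put $k=s_\beta d+c_\beta u$, and let $z$ be the singlino component. The NMSSM adds $m_Sz^2-2\lambda v\,kz$ to (A3). In the orthonormal variables $(h,k)$,
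$$-2\mu\,du=\mu(sh^2-2c\,hk-sk^2).$$
Eliminating $b$, $w$ and $z$ from $\mathcal M_5-m$ yields the factor $(M_1-m)(M_2-m)(m_S-m)$ times
$$\det\begin{pmatrix}\mu s-m-\Gamma&-\mu c\\-\mu c&-\mu s-m-\dfrac{\lambda^2v^2}{m_S-m}\end{pmatrix}.$$
Expanding this determinant gives (6).

At $m=0$, the determinant (6) equals
$$M_1M_2\big[-m_S\,\mu\,(\mu-\Gamma(0)s)+\lambda^2v^2(\Gamma(0)-\mu s)\big].$$
This is negative under the hypotheses. At $m=\bar m$, the inequality in (7) makes the determinant positive. An eigenvalue therefore lies in $(0,\bar m)$. ∎

Equation (8) follows by solving $\lambda^2v^2=(m_S-m)\Sigma(m)$ at two eigenvalues.

## B Scenarios

The benchmark parameters of [1] are listed below, with masses in GeV.

| Scenario | $M_1$ | $M_2$ | $\mu_{\rm eff}$ | $\tan\beta$ |
|---|---|---|---|---|
| Light singlino | 365 | 111 | 484 | 9.5 |
| Light higgsino | 450 | 1600 | 120 | 27 |
| Light gaugino | 240 | 105 | 505 | 9.2 |

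The electroweak inputs of [1] give $m_W^2=6461.75\ {\rm GeV}^2$, $m_Y^2=1853.43\ {\rm GeV}^2$ and $v=171.24$ GeV. This value of $v$ and the sign $m_S=+2\kappa\mu/\lambda$ of [2] reproduce the spectra tabulated in [1]. The appendix of [1] prints the opposite sign for $m_S$.

The intermediate values entering Table 2 are as follows, in powers of GeV.

| $(\mu_0,t_0)$ | $\epsilon$ | $Q(101)^2$ | $Q(240)^2$ | $\Gamma(m_C-\delta_*)$ |
|---|---|---|---|---|
| (390, 3.5) | 0.1047 | 56.07 | 266.8 | 1082.54 |
| (400, 5) | 0.0940 | 34.66 | 177.2 | 1115.39 |
| (450, 8) | 0.0570 | 14.52 | 70.2 | 1152.33 |
| (500, 8) | 0.0367 | 10.46 | 42.6 | 1162.47 |
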